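\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\title{\bf\Large Large Tur\'an Subgraphs in Maximal $K_{r+1}$-free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Popielarz, Sahasrabudhe and Snyder asked how large an $r$-partite Tur\'an subgraph must occur in a maximal $K_{r+1}$-free graph with $t_r(n)-Cn^{1+1/r}$ edges when $C$ is large. We show that the answer is $e^{-\Theta(C^{r/2})}n$ vertices until $C$ reaches order $(\log n)^{2/r}$, and $\Theta(n^{1-1/r}\log n/C)$ vertices after that. For $r=2$ we find the sharp exponent in the first range, where the answer is $2^{-(\sqrt2+o(1))C}n$.
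\end{abstract}

\section{Introduction}

A $K_{r+1}$-free graph is {\it maximal} if joining any two non-adjacent vertices produces a copy of $K_{r+1}$. We write $T_r(n)$ for the {\it Tur\'an graph}, that is, the complete $r$-partite graph of order $n$ whose classes are as equal as possible, and $t_r(n)$ for its size. By Tur\'an's theorem \cite{turan}, no $K_{r+1}$-free graph of order $n$ has more than $t_r(n)$ edges. By the stability theorem of Erd\H{o}s and Simonovits \cite{sim}, those with $t_r(n)-o(n^2)$ edges differ from $T_r(n)$ in $o(n^2)$ pairs.

Tyomkyn and Uzzell \cite{tu} observed that a maximal graph with nearly $t_r(n)$ edges has more structure, and asked when it must have an almost spanning complete $r$-partite subgraph. The threshold was found by Popielarz, Sahasrabudhe and Snyder.

\begin{thm}[Popielarz, Sahasrabudhe and Snyder \cite{pss}]\label{thm-pss}
Fix $r\geq2$. If $G$ is a maximal $K_{r+1}$-free graph of order $n$ and $e(G)\geq t_r(n)-o(n^{1+1/r})$, then $G$ can be made complete $r$-partite by deleting $o(n)$ vertices.
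\end{thm}

Wang, Wang, Yang and Yuan \cite{wwyy} proved the analogue for odd cycles. Other forbidden graphs and hypergraphs are treated in \cite{gerbner,hou,wwy}. All these theorems find an almost spanning subgraph, and they give no information beyond the threshold.

Let $h_r(n,m)$ be the largest $k$ such that every maximal $K_{r+1}$-free graph of order $n$ with at least $t_r(n)-m$ edges contains $T_r(k)$. Such a copy is necessarily induced, so $n-h_r(n,m)$ is the function called $g_r^*(n,m)$ in \cite{pss}. For $m$ just beyond the threshold, the following bound is known.

\begin{thm}[Popielarz, Sahasrabudhe and Snyder \cite{pss}]\label{thm-pss2}
There is an absolute constant $c$ such that, for $r\geq 2$, large $C$ and large $n$,
\[
h_r(n,Cn^{1+1/r})\leq \frac{c\log(Cr)}{C}\,n.
\]
\end{thm}

They had no bound in the other direction, and left open the problem of determining this function for large $C$. In particular, their results do not decide whether a Tur\'an subgraph of linear order survives. We show that it does, but that its order decays exponentially in $C^{r/2}$. Our estimate covers the whole range up to quadratic $m$.

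\begin{thm}\label{thm-main}
For each $r\geq2$ there are $c_1,c_2,\delta>0$ with the following property. If $n$ is large, $C\geq1$ and $m=Cn^{1+1/r}\leq\delta n^2$, then
\[
c_1\left(ne^{-c_2C^{r/2}}+\frac{n^2\log n}{m}\right)\leq h_r(n,m)\leq
c_2\left(ne^{-c_1C^{r/2}}+\frac{n^2\log n}{m}\right).
\]
\end{thm}

Thus $g_r^*(n,Cn^{1+1/r})=(1-e^{-\Theta(C^{r/2})})n$ for large fixed $C$. The theorem also exhibits a second threshold, at $m$ of order $n^{1+1/r}(\log n)^{2/r}$. Well below it, $h_r(n,m)=n^{1-o(1)}$. Well above it, maximality is worth only a constant factor, because our lower bound of order $n^2\log n/m$ holds for all $K_{r+1}$-free graphs. For triangles we determine the constant in the exponent.

\begin{thm}\label{thm-sharp}
For each $\varepsilon>0$ there is $c>0$ such that, for large $n$ and $1\leq C\leq\frac{\log_2n}{2\sqrt2}$,
\[
c\,2^{-(\sqrt2+\varepsilon)C}n\leq h_2(n,Cn^{3/2})\leq c^{-1}2^{-(\sqrt2-\varepsilon)C}n.
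\]
\end{thm}

Let $H$ be an $r$-partite graph with non-empty classes $U_1,\ldots,U_r$. Its {\it density} is $\sum_{i<j}e_H(U_i,U_j)/(|U_i||U_j|)$. A {\it rectangle} of $H$ is a pair $(A,B)$ of subsets of two different classes such that $ab\in E(H)$ for all $a\in A$ and $b\in B$. For us $H$ will be the graph of missing edges.

We start from the key idea of \cite{wwyy}, which has its roots in \cite{pss}. Maximality places each missing edge in one of a small number $L$ of rectangles, and one deletes the smaller side of one rectangle after another. No missing edge is charged twice, so if $H$ has density $\rho$, the Cauchy--Schwarz inequality shows that a proportion $O(\sqrt{L\rho})$ of the vertices is deleted. In our range $L\rho$ is large and this bound is vacuous. We keep the scheme, but choose the deleted side at random and increase the weight of the other side. This gives our main tool.

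\begin{lem}\label{lem-key}
For $r\geq2$ and $0<\varepsilon\leq1$ there are $\rho_0,c>0$ with the following property. Let $H$ be an $r$-partite graph with classes $U_1,\ldots,U_r$ and density at most $\rho\leq\rho_0$, whose edges are covered by $L$ rectangles. Then $H$ has an independent set $S$ such that
\[
|S\cap U_i|\geq c\,2^{-(1+\varepsilon)\sqrt{L\rho}}\,|U_i|\qquad\mbox{for all } i.
\]
\end{lem}

Deleting a random side of each rectangle goes back to Hansel \cite{hansel}; see also \cite{rt}. Used directly, it depends on the total area of the rectangles, whereas we control only the area of their union. For two classes, a bound of the shape $2^{-O(\sqrt{L\rho})}$ is contained in the work of Hunter, Milojevi\'c, Sudakov and Tomon \cite{hmst} on disjoint pairs in set systems. Lemma \ref{lem-key} handles any number of classes simultaneously, and its exponent is best possible. Its proof uses a familiar feature of communication protocols under product distributions (see \cite{bfs}): conditioning on the transcript preserves independence.

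Section 2 contains the proof of Lemma \ref{lem-key} and of a companion that needs no rectangles. The lower bounds in Theorems \ref{thm-main} and \ref{thm-sharp} are derived in Section 3, and the matching constructions are given in Section 4.

We write $K_r(s)$ for $T_r(rs)$, and $N(K)$ for the set of common neighbors of a vertex set $K$. Logarithms without a base are natural. Implicit constants may depend on $r$.

\section{Finding balanced independent sets in sparse $r$-partite graphs}

The probabilities used in our deletion process are supplied by an elementary lemma.

\begin{lem}\label{lem-p}
For $\alpha,\beta>0$ there are $p,q>0$ with $p+q=1$ such that
\[
\max\left\{\alpha\log\frac1p,\ \beta\log\frac1q\right\}\leq\sqrt{\alpha\beta}\,\log2,\qquad
\frac qp\leq\frac{4\beta}{\alpha},\qquad \frac pq\leq\frac{4\alpha}{\beta}.
\]
\end{lem}

\begin{proof}
The derivative of $\log x\log(1-x)$ has the sign of $(1-x)\log(1-x)-x\log x$. The latter function is concave on $[0,1/2]$ and vanishes at both ends. Hence $\log x\log(1-x)\leq(\log2)^2$ on $(0,1/2]$.

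By symmetry, let $u=\sqrt{\beta/\alpha}\geq1$. Taking $x=2^{-u}$ gives $2^{-u}\leq1-2^{-1/u}$. By concavity we also have $1/(2u^2)\leq1/(2u)\leq1-2^{-1/u}$. Put $p=\max\{2^{-u},1/(2u^2)\}$. Then $p\geq2^{-u}$ and $q\geq2^{-1/u}$, which is the first assertion. The other two follow from $q\geq1/2$ and $1/(2u^2)\leq p\leq2/u^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-key}]
We may assume that $H$ has an edge. Put
\[
\eta=\varepsilon/3,\qquad \kappa=\sqrt{L\rho}\,\log2,\qquad \Lambda=(1+3\eta)\kappa.
\]
Choose hidden vertices $x_i\in U_i$, for $1\leq i\leq r$, uniformly and independently. Each vertex $v$ carries a weight $w(v)$, initially $1$, and {\it deleting} $v$ means setting $w(v)=0$. Let $\mu_i$ be the probability distribution on $U_i$ proportional to the current weights.

In step $k$ we treat the $k$-th rectangle $(A,B)$, where $A\subseteq U_i$ and $B\subseteq U_j$, say. Let $\alpha=\alpha_k=\mu_i(A)$ and $\beta=\beta_k=\mu_j(B)$. If $\alpha\beta=0$, one side has already been deleted and we do nothing. Otherwise take $p,q$ from Lemma \ref{lem-p}, and decide the outcome of the step as follows.
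\begin{itemize}
\item If $x_i\in A$ and $x_j\in B$, we {\it fail}.
\item If $x_i\in A$ and $x_j\notin B$, we {\it keep $A$}. If $x_i\notin A$ and $x_j\in B$, we {\it keep $B$}.
\item If $x_i\notin A$ and $x_j\notin B$, we keep $A$ with probability $p$ and keep $B$ with probability $q$, using a fresh coin.
\end{itemize}
To keep $A$ is to delete $B$ and multiply the weights in $A$ by $1/p$. To keep $B$ is to delete $A$ and multiply the weights in $B$ by $1/q$. After a failure the weights are frozen and all later steps are idle, with $\alpha_k=\beta_k=0$. Note that the hidden vertices are never deleted, and that positive weights are at least $1$.

Let $\F_k$ be the history of the first $k$ outcomes. It determines the weights. Given the history and the hidden vertices, the probability of keeping $A$ is $p$ times the product of the factors by which keeping $A$ multiplies $w(x_i)$ and $w(x_j)$. The same holds for $B$, with $q$ in place of $p$. By Bayes' rule and induction, given any history without failure, $(x_1,\ldots,x_r)$ has distribution $\mu_1\times\cdots\times\mu_r$. In particular, the three outcomes have conditional probabilities
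\begin{equation}\label{eq-prob}
P_A=(p+q\alpha)(1-\beta),\qquad P_B=(q+p\beta)(1-\alpha),\qquad P_{\rm fail}=\alpha\beta.
\end{equation}
Failure occurs at most once, and only if two hidden vertices are adjacent in $H$. Therefore
\begin{equation}\label{eq-area}
\E\sum_{k=1}^L\alpha_k\beta_k=\Pr(\mbox{failure})\leq\rho.
\end{equation}
Let $Z=(\log2)\sum_k\sqrt{\alpha_k\beta_k}$. The Cauchy--Schwarz inequality and \eqref{eq-area} give $\E Z\leq\kappa$.

\begin{claim}\label{cl-1}
For each $i$ and each $\gamma>0$, the probability that the process ends without failure and with $w(U_i)<\gamma|U_i|$ is at most $\gamma$.
\end{claim}

\begin{proof}
Consider the variable $|U_i|/w(U_i)$, redefined to be $0$ after a failure. It starts at $1$, so it suffices to show that it is a supermartingale. A step not involving $U_i$ cannot increase it. Suppose that $A\subseteq U_i$; the case $B\subseteq U_i$ is symmetric. Keeping $A$ multiplies $w(U_i)$ by $(p+q\alpha)/p$, and keeping $B$ multiplies it by $1-\alpha$. By \eqref{eq-prob}, the variable is multiplied on average by at most $p(1-\beta)+(q+p\beta)=1$.
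\end{proof}

For a vertex of positive weight, let $z(v)=\min\{\log w(v),\Lambda\}$. Let $F_i^k$ be the conditional expectation, given $\F_k$, of the value of $z(x_i)$ after step $k$.

\begin{claim}\label{cl-2}
For each $i$ we have $F_i^L\leq Z+M_i$, where $M_i$ is a random variable with $\E M_i^2\leq6\Lambda^2\rho$.
\end{claim}

\begin{proof}
Idle steps and steps not involving $U_i$ do not change $F_i^k$. Suppose that $A\subseteq U_i$ in step $k$; again the other case is symmetric. The value $z(x_i)$ changes only if $x_i\in A$, and then it increases by at most $\log(1/p)$. Hence
\begin{equation}\label{eq-drift}
\E(F_i^k\mid\F_{k-1})-F_i^{k-1}\leq\alpha\log(1/p)\leq\sqrt{\alpha\beta}\,\log2.
\end{equation}
Given $\F_{k-1}$, the variable $F_i^k$ takes one value in $[0,\Lambda]$ for each possible outcome. Suppose that $P_AP_B>0$, and let $F_A$ and $F_B$ be the values after keeping $A$ and after keeping $B$. These two outcomes give the same weights on $U_i\setminus A$, and the new $\mu_i$-measure of $A$ is $\alpha/(p+q\alpha)$ and $0$, respectively. Thus $|F_A-F_B|\leq\Lambda\alpha/(p+q\alpha)$, and
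\[
P_AP_B(F_A-F_B)^2\leq\Lambda^2\,\frac{\alpha^2(q+p\beta)}{p+q\alpha}
\leq\Lambda^2\left(\frac{\alpha^2q}{p}+\alpha^2\beta\right)\leq5\Lambda^2\alpha\beta.
\]
The variance is the sum of such terms over all pairs of possible outcomes, and the pairs involving failure contribute at most $\Lambda^2\alpha\beta$. So ${\rm Var}(F_i^k\mid\F_{k-1})\leq6\Lambda^2\alpha\beta$. Now put $M_i=\sum_k(F_i^k-\E(F_i^k\mid\F_{k-1}))$. Since $F_i^0=0$ and martingale differences are orthogonal, the claim follows from \eqref{eq-drift} and \eqref{eq-area}.
\end{proof}

By Markov's inequality, $Z\leq(1+\eta)\kappa$ with probability at least $\eta/2$. Since $\Lambda\leq2\kappa$, we have $\Pr(M_i>\eta\kappa)\leq24\rho/\eta^2$. Take $\gamma=\eta/(8r)$, and choose $\rho_0$ so that $\rho_0(1+24r/\eta^2)\leq\eta/4$. By \eqref{eq-area} and the two claims, there is a history without failure at the end of which
\[
F_i^L\leq(1+2\eta)\kappa\quad\mbox{and}\quad w(U_i)\geq\gamma|U_i|\qquad\mbox{for all }i.
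\]
Let $S$ be the set of undeleted vertices. Every rectangle has lost a side, so $S$ is independent. As $F_i^L$ is the $\mu_i$-average of $z$, the vertices with $z(v)<\Lambda$ have $\mu_i$-measure at least $1-\frac{1+2\eta}{1+3\eta}\geq\eta/2$. Each of them has weight less than $e^\Lambda$. Hence $|S\cap U_i|\geq\frac{\eta\gamma}{2}e^{-\Lambda}|U_i|$, as required.
\end{proof}

The next lemma accounts for the term $n^2\log n/m$. For $r=2$, such a bound follows from the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{kst}. For more classes, passing to the non-neighbors of the chosen vertices may raise the density. We control this by minimizing the mean-field free energy from statistical physics.

\begin{lem}\label{lem-hole}
Let $H$ be an $r$-partite graph whose classes $U_1,\ldots,U_r$ have at least $N$ vertices each, and whose density is at most $\rho$, where $1/N\leq\rho\leq1/16$. Then $H$ has an independent set with
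$s=\lfloor\log(\rho N)/(16r^2\rho)\rfloor$ vertices in each class.
\end{lem}

\begin{proof}
Assume that $s\geq1$, and put $\lambda=4r^2s$ and $\Lambda=2\lambda\rho+1$. Since $\log u\leq2\sqrt u/e$ for $u\geq1$,
\begin{equation}\label{eq-lam}
\lambda e^\Lambda\leq\frac{\log(\rho N)}{4\rho}\cdot e\sqrt{\rho N}\leq N.
\end{equation}
For a tuple $\mu$ of probability distributions $\mu_i$ on $U_i$, define
\[
\Phi(\mu)=\sum_i\sum_{x\in U_i}\mu_i(x)\log\big(|U_i|\mu_i(x)\big)+\lambda\sum_{i<j}(\mu_i\times\mu_j)(E(H)).
\]
The summand for each $i$ and the summand for each pair $i<j$ are non-negative. If $Y\subseteq V(H)$ meets every class, let $\Phi(Y)$ be the minimum of $\Phi(\mu)$ over the tuples supported in $Y$. The uniform distributions give $\Phi(V(H))\leq\lambda\rho$.

Let $\mu$ attain $\Phi(Y)$, and put $d(x)=\sum_{j\neq i}\mu_j(N_H(x)\cap U_j)$ for $x\in U_i$. With the other distributions fixed, $\Phi$ is a constant plus the relative entropy of $\mu_i$ with respect to the distribution on $Y\cap U_i$ proportional to $e^{-\lambda d(x)}$. So $\mu_i$ equals that distribution, and
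\begin{equation}\label{eq-gibbs}
\log\big(|U_i|\mu_i(x)\big)+\lambda d(x)=\theta_i\qquad\mbox{for all }x\in Y\cap U_i,
\end{equation}
for some constant $\theta_i$. Averaging with respect to $\mu_i$ shows that $\theta_i\leq\Phi(Y)$.

\begin{claim}\label{cl-3}
If $D\subseteq Y$ and $\delta_i=\mu_i(D\cap U_i)\leq1/2$ for all $i$, then $\Phi(Y\setminus D)\leq\Phi(Y)+2r\sum_i\delta_i$.
\end{claim}

\begin{proof}
Let $g_i\geq-1$ be functions of $\mu_i$-mean zero, and put $\nu_i=(1+g_i)\mu_i$. Write $\|g_i\|^2=\E_{\mu_i}g_i^2$ and
\[
Q(g_i,g_j)=\sum_{x\in U_i,\ y\in U_j,\ xy\in E(H)}\mu_i(x)\mu_j(y)g_i(x)g_j(y).
\]
When we expand $\Phi(\nu)$, the remaining linear terms vanish by \eqref{eq-gibbs}, and we obtain
\begin{align}
\Phi(\nu)-\Phi(\mu)&=\sum_i\E_{\mu_i}(1+g_i)\log(1+g_i)+\lambda\sum_{i<j}Q(g_i,g_j)\nonumber\\
&\leq\sum_i\|g_i\|^2+\lambda\sum_{i<j}Q(g_i,g_j).\label{eq-second}
\end{align}
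Apply this to $\tau g_i$ and $-\tau g_j$ for a small $\tau>0$, with the other functions zero. The left side is non-negative by minimality, so $\lambda Q(g_i,g_j)\leq\|g_i\|^2+\|g_j\|^2$. Hence the right side of \eqref{eq-second} is always at most $r\sum_i\|g_i\|^2$. Finally, let $\nu_i$ be $\mu_i$ conditioned on avoiding $D$. Then $\|g_i\|^2=\delta_i/(1-\delta_i)\leq2\delta_i$, and the claim follows.
\end{proof}

Start with $Y=V(H)$, and perform $s$ steps for each class. Suppose that $\Phi(Y)\leq\Lambda$ before a step for $U_i$, and let $\mu$ attain $\Phi(Y)$. The $\mu_i$-average of $\lambda d$ is at most $\Lambda$, so some $x\in Y\cap U_i$ has $d(x)\leq\Lambda/\lambda$. By \eqref{eq-gibbs} and \eqref{eq-lam}, $\mu_i(x)\leq e^\Lambda/N\leq1/\lambda$. Select $x$, and remove $x$ and its neighbors from $Y$.

The removed vertices have total measure at most $(\Lambda+1)/\lambda=2\rho+2/\lambda\leq1/4$, so Claim \ref{cl-3} applies. Throughout the $rs$ steps we therefore have
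\[
\Phi(Y)\leq\lambda\rho+rs\cdot2r(\Lambda+1)/\lambda=\Lambda.
\]
Thus all steps can be performed, and the selected vertices form the required set.
\end{proof}

\section{Making the $r$-partite subgraph complete and balanced}

In this section we prove the lower bounds. We rely on two known results.

\begin{lem}[{\cite[Lemma 2.3]{pss}}]\label{lem-pss}
For $r\geq2$ there is a constant $d_r$ such that the following holds for $n\geq4r$ and $0\leq m\leq n^2/(30r^3)$. Every $K_{r+1}$-free graph of order $n$ with at least $t_r(n)-m$ edges can be made $r$-partite by deleting at most $d_rm/n$ vertices.
\end{lem}

\begin{thm}[Bollob\'as \cite{bol}]\label{thm-bol}
Let $A_1,\ldots,A_L$ be sets of size at most $a$ and $B_1,\ldots,B_L$ sets of size at most $b$. If $A_i\cap B_j=\emptyset$ exactly when $i=j$, then $L\leq\binom{a+b}{a}$.
\end{thm}

Let $\delta=\delta(r)$ be small, $n$ large and $n^{1+1/r}\leq m\leq\delta n^2$. Let $G$ be a maximal $K_{r+1}$-free graph of order $n$ with $e(G)\geq t_r(n)-m$. Take the set $T$ of deleted vertices from Lemma \ref{lem-pss}, and let $V_1,\ldots,V_r$ be the classes of $G-T$. A {\it missing edge} is a non-adjacent pair with ends in different classes. Let $m'$ be the number of missing edges. Then
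\begin{equation}\label{eq-basic}
|T|=O(m/n),\qquad m'=O(m),\qquad |V_i|=n/r+O(\sqrt m).
\end{equation}
Indeed, $e(G-T)\geq t_r(n)-m-|T|n$, which gives the second estimate. For the third, add $T$ to a class other than $V_i$, and recall that the complete $r$-partite graph with class sizes $n_1,\ldots,n_r$ summing to $n$ has $\frac{r-1}{2r}n^2-\frac12\sum_j(n_j-n/r)^2$ edges.

\begin{lem}\label{lem-cover}
There are sets $U_i\subseteq V_i$ with $|U_i|\geq n/(2r)$ such that the graph $H$ of missing edges on $U_1\cup\cdots\cup U_r$ has density $O(m/n^2)$ and is covered by $O((m/n)^{r-1})$ rectangles.
\end{lem}

\begin{proof}
Let $U_i$ consist of the vertices of $V_i$ lying in at most $\Delta=8rm'/n$ missing edges. At most $n/(4r)$ vertices are discarded. As $\delta$ is small, \eqref{eq-basic} gives $|U_i|\geq n/(2r)$, and the density bound follows.

Fix $i<j$. For a missing edge $xy$ with $x\in U_i$ and $y\in U_j$, the maximality of $G$ provides a clique of order $r-1$ in $N(x)\cap N(y)$. We call any such clique a {\it witness} for $xy$. It avoids $V_i\cup V_j$, since these two sets are independent. For each witness $K$, the pair $(N(K)\cap U_i,N(K)\cap U_j)$ is a rectangle of $H$, because $G$ is $K_{r+1}$-free.

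Take a minimal family $\mathcal K$ containing a witness for every missing edge between $U_i$ and $U_j$. Each $K\in\mathcal K$ is then the only witness in $\mathcal K$ for some missing edge $xy$. Let $B_K$ be the set of vertices outside $V_i\cup V_j$ that are not in $N(x)\cap N(y)$. Then $|B_K|\leq|T|+2\Delta=O(m/n)$. Moreover, $B_K$ is disjoint from $K$ and meets every other member of $\mathcal K$. Theorem \ref{thm-bol} yields $|\mathcal K|=O((m/n)^{r-1})$. Summing over the pairs $i<j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm-main}]
Let $H$ be given by Lemma \ref{lem-cover}. An independent set of $H$ with $s$ vertices in each class is a copy of $K_r(s)$ in $G$. We may take $\rho$ to be a constant multiple of $m/n^2$, and $L=O((m/n)^{r-1})$. Then
\[
L\rho=O(m^r/n^{r+1})=O(C^r).
\]
For small $\delta$, Lemma \ref{lem-key} with $\varepsilon=1$ gives $s=\Omega(ne^{-O(C^{r/2})})$. Also, for $N=n/(2r)$ we have $\rho N=\Omega(n^{1/r})$, so Lemma \ref{lem-hole} gives $s=\Omega(n^2\log n/m)$. The larger of the two bounds is at least half their sum.
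\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm-sharp}]
Now $r=2$ and $m=O(n^{3/2}\log n)$. This time let $U_i$ consist of the vertices of $V_i$ lying in at most $n^{3/4}$ missing edges. By \eqref{eq-basic}, both $|V_i|$ and $|U_i|$ are $(1/2+o(1))n$. Let $T_0$ be the set of vertices of $T$ with at most $n^{3/4}$ neighbors in each of $V_1$ and $V_2$, and put $L=|T_0|$.

The ends of a missing edge $xy$ with $x\in U_1$ and $y\in U_2$ have a common neighbor $v\in T$. As $G$ is triangle-free, $x$ misses all of $N(v)\cap V_2$ and $y$ misses all of $N(v)\cap V_1$. Hence $v\in T_0$. So the graph of missing edges between $U_1$ and $U_2$ is covered by $L$ rectangles, and its density $\rho$ is at most $(4+o(1))m'/n^2$.

Every $v\in T$ satisfies $|N(v)\cap V_1||N(v)\cap V_2|\leq m'$, and so has at most $(1/2+o(1))n$ neighbors in $V_1\cup V_2$. Consequently,
\begin{align*}
e(G)&\leq\frac{(n-|T|)^2}{4}-m'+2n^{3/4}L+\left(\frac12+o(1)\right)n(|T|-L)+|T|^2\\
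&=\frac{n^2}{4}-m'-\frac{Ln}{2}+o(m).
\end{align*}
Thus $m'+Ln/2\leq(1+o(1))m$. By the inequality of arithmetic and geometric means,
\[
L\rho\leq\frac{8+o(1)}{n^3}\cdot m'\cdot\frac{Ln}{2}\leq(2+o(1))\frac{m^2}{n^3}=(2+o(1))C^2.
\]
Since $\rho\to0$, Lemma \ref{lem-key}, applied with $\min\{\varepsilon/2,1\}$ in place of $\varepsilon$, finishes the proof.
\end{proof}

\section{The upper bound constructions}

As in \cite{pss,wwyy}, we attach a small graph to a Tur\'an graph and remove the edges that would complete a forbidden subgraph. The task is to make each vertex lie in many rectangles that behave independently.

\begin{defn}\label{def-scheme}
Let $\Gamma$ be an $(r-1)$-partite graph and $\Omega$ its set of cliques of order $r-1$. For $W\subseteq V(\Gamma)$, let $\Omega(W)$ be the set of members of $\Omega$ contained in $W$. The graph $\Gamma$, together with a random subset $W$ of its vertices, is a {\it $(\rho,D)$-scheme} if:
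\begin{itemize}
\item[(i)] $\Pr(\Omega(W)\cap\Omega(W')\neq\emptyset)\leq\rho$, where $W'$ is an independent copy of $W$;
\item[(ii)] $\Pr(\Omega(W)\subseteq\sigma)\Pr(\Omega(W)\cap\sigma=\emptyset)\leq4^{-D}$ for every $\sigma\subseteq\Omega$.
\end{itemize}
\end{defn}

The disjoint union of $K$ independent copies of a $(\rho,D)$-scheme is a $(K\rho,KD)$-scheme. For $r=2$, a set of $M$ isolated vertices, with $W$ consisting of one uniformly random vertex, is a $(1/M,1)$-scheme. The union of $D$ copies of it is a $(D/M,D)$-scheme, which we call the {\it $D\times M$ grid}.

\begin{prop}\label{prop-build}
Fix $r\geq2$ and $0<\eta<1$, and let $n$ be large. Suppose that there is a $(\rho,D)$-scheme with $D\geq1$, with $t\leq n/4$ vertices and with $|\Omega|=L$. Put
\[
s=\left\lceil3n2^{-(1-\eta)D}+\frac{L+\log_2n}{\eta D}\right\rceil.
\]
Then some maximal $K_{r+1}$-free graph $G$ of order $n$ contains no $K_r(s+t+r^2)$ and satisfies
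\[
t_r(n)-e(G)\leq\left(1-\frac1r\right)(t+r^2)n+(1+\eta)\frac{\rho n^2}{4}.
\]
If $r=2$ and the scheme is the $D\times M$ grid with $2D\leq M\leq n^{2/3}$, then $G$ can be chosen to contain no $K_2(s+D+4)$.
\end{prop}

\begin{proof}
Take the disjoint union of $\Gamma$ and a Tur\'an graph with classes $V_1,\ldots,V_r$. Give each $x\in V_1\cup V_2$ an independent copy $W_x$ of $W$, and join $x$ to all of $W_x$. Remove every edge $xy$ with $x\in V_1$, $y\in V_2$ and $\Omega(W_x)\cap\Omega(W_y)\neq\emptyset$. For each of the sets $V_1,\ldots,V_r$, and also for $V(\Gamma)$ if $r=2$, add a new clique of order $r-1$ joined to all of that set. This adds fewer than $r^2$ {\it auxiliary} vertices. Choose the order of the Tur\'an graph so that the resulting graph $G_0$ has $n$ vertices.

A clique of $G_0$ containing an auxiliary vertex has order at most $r$. Any other clique of order $r+1$ would consist of a member of $\Omega$, a vertex of $V_1$ and a vertex of $V_2$, but then the edge between the last two has been removed. So $G_0$ is $K_{r+1}$-free. Extend it to a maximal $K_{r+1}$-free graph $G$ on the same vertices. The removed edges are still absent from $G$. Because of the auxiliary cliques, each $V_i$ is independent in $G$, and so is $V(\Gamma)$ if $r=2$.

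By (i) and Markov's inequality, with probability at least $\eta/2$ we remove at most $(1+\eta)\rho n^2/4$ edges. Since $t_r(j)-t_r(j-1)\leq(1-1/r)j$ for all $j$, the bound on $e(G)$ holds in this event.

Suppose that $S_1\subseteq V_1$ and $S_2\subseteq V_2$ span a copy of $K_2(s)$, and let $\sigma=\bigcup_{x\in S_1}\Omega(W_x)$. Then $s$ vertices $x\in V_1$ satisfy $\Omega(W_x)\subseteq\sigma$, and $s$ vertices $y\in V_2$ satisfy $\Omega(W_y)\cap\sigma=\emptyset$. For each fixed $\sigma$, one of the two probabilities in (ii) is at most $2^{-D}$. Hence such a copy exists with probability at most
\[
2^L\binom ns2^{-Ds}\leq2^L\left(\frac{en2^{-D}}{s}\right)^s\leq2^{L-\eta Ds}\leq\frac1n.
\]
Fix an outcome with the required number of edges and without such a copy.

In a copy of $K_r(s+t+r^2)$ in $G$, each class would have at least $s$ vertices in $V_1\cup\cdots\cup V_r$. Each $V_i$ is independent and so meets at most one class. The $r$ classes therefore correspond bijectively to the sets $V_i$. This gives a $K_2(s)$ between $V_1$ and $V_2$, a contradiction.

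Now consider the grid. Let $x\in V_1$ and $v\in V(\Gamma)\setminus W_x$. Given $W_x$, each $y\in V_2$ is independently a common neighbor of $x$ and $v$ in $G_0$ with probability $\frac1M(1-\frac1M)^{D-1}\geq\frac1{2M}$. The same holds with $V_1$ and $V_2$ exchanged, and $|V_1|,|V_2|\geq n/3$. So all such pairs $x,v$ have a common neighbor with probability at least $1-n^2e^{-n/(6M)}=1-o(1)$, and we may require this of our outcome too. Then every vertex of $V_1\cup V_2$ has exactly $D$ neighbors in $V(\Gamma)$, even in $G$.

In a copy of $K_2(s+D+4)$, one class avoids the independent set $V(\Gamma)$. That class contains a vertex of $V_1\cup V_2$, so the other class has at most $D$ vertices in $V(\Gamma)$. Thus both classes have at least $s$ vertices in $V_1\cup V_2$, and we reach the same contradiction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm-sharp}]
Let $\eta>0$ be small. Apply Proposition \ref{prop-build} to the grid with $D=\lfloor\sqrt2(1-\eta)C\rfloor$ and $M=\lceil\sqrt{n/2}\rceil$. We obtain
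\[
t_2(n)-e(G)\leq\frac{(DM+4)n}{2}+(1+\eta)\frac{Dn^2}{4M}
=\left(1+\frac\eta2+o(1)\right)\frac{Dn^{3/2}}{\sqrt2}\leq Cn^{3/2}.
\]
As $L=DM$, we have $s+D=O_\eta(n2^{-(1-\eta)D}+\sqrt n)$. Finally, $\sqrt n\leq n2^{-\sqrt2C}$ in the given range of $C$. Hence $h_2(n,Cn^{3/2})=O_\eta(n2^{-\sqrt2(1-\eta)^2C})$.
\end{proof}

For $r\geq3$ we need a graph $\Gamma$ with $t$ vertices and $\Theta(t^{r-1})$ cliques. A complete multipartite graph is unsuitable, since the union of $d$ disjoint cliques in it contains $d^{r-1}$ cliques. Inner products over $\mathbb F_2$ allow us to avoid the unwanted ones.

\begin{prop}\label{prop-scheme}
Let $k=r-1\geq2$, and let $d\geq4$ and $\ell\geq(k+4)d$ be integers. There is a $(2d^2/L_0,d/4)$-scheme with at most $k2^\ell$ vertices and with $|\Omega|=L_0$, where $L_0=(2^\ell-1)2^{(\ell-1)(k-1)}$.
\end{prop}

\begin{proof}
Let the first class of $\Gamma$ be a copy of $\mathbb F_2^\ell\setminus\{0\}$, and let the other $k-1$ classes be copies of $\mathbb F_2^\ell$. Join $a$ in the first class to $b$ in another class when $\langle a,b\rangle=1$. Join any two of the other classes completely. The cliques of order $k$ are the tuples $(a,b_2,\ldots,b_k)$ with $\langle a,b_j\rangle=1$ for all $j$, and there are $L_0$ of them.

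Choose a uniformly random linearly independent sequence $a_1,\ldots,a_d$. Let $A_i$ be the span of the vectors $a_{i'}$ with $i'\neq i$. For $1\leq i\leq d$ and $2\leq j\leq k$, independently choose $b_{ij}$ in the $j$-th class, uniformly from the $2^{\ell-d}$ vectors $b\in A_i^\perp$ with $\langle a_i,b\rangle=1$. Let $W$ consist of all the chosen vertices. Then $\Omega(W)$ consists precisely of the $d$ cliques $\omega_i=(a_i,b_{i2},\ldots,b_{ik})$. By symmetry, for every non-zero vector $\xi$,
\begin{equation}\label{eq-sub}
\Pr(\xi\in A_i\mid a_i)\leq\frac{2^{d-1}-1}{2^\ell-2}\leq2^{d-\ell}.
\end{equation}

To check (i), use primes for an independent copy and fix $i,i'$. We have $a_i=a'_{i'}$ with probability $1/(2^\ell-1)$. Condition on this event, and let $u=\dim(A_i\cap A'_{i'})$. Given the two subspaces, the number of vectors available for both $b_{ij}$ and $b'_{i'j}$ is at most $2^{\ell-1-(2d-2-u)}$. So these two vertices coincide with probability at most $2^{u+1-\ell}$, independently for each $j$. By \eqref{eq-sub}, $\Pr(u>0)\leq2^{2d-\ell}$. Therefore
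\[
\Pr(\omega_i=\omega'_{i'})\leq\frac{\E\,2^{(k-1)u}}{L_0}\leq\frac{1+2^{(k+1)d-\ell}}{L_0}\leq\frac2{L_0}.
\]
Summing over $i$ and $i'$ gives (i).

To check (ii), we may assume that $|\sigma|\leq L_0/2$, by passing to the complement if necessary. Let $g(a)$ be the proportion of the cliques through $a$ that belong to $\sigma$, and let $f_i=\Pr(\omega_i\in\sigma\mid a_1,\ldots,a_d)$. The average of $g$ is at most $1/2$. Also, $d$ independent uniform non-zero vectors are linearly independent with probability at least $1/2$. Hence
\begin{equation}\label{eq-g}
\E\prod_ig(a_i)\leq2\cdot2^{-d}.
\end{equation}

Fix $i$ and $a_i$. Define $\phi$ on $(\mathbb F_2^\ell)^{k-1}$ by $\phi(\mathbf b)=2^{k-1}$ if $(a_i,\mathbf b)\in\sigma$, and $\phi(\mathbf b)=0$ otherwise. Let $\hat\phi(\xi)=\E_{\mathbf b}\,\phi(\mathbf b)(-1)^{\langle\xi,\mathbf b\rangle}$. Then $\hat\phi(0)=g(a_i)$ and $\sum_\xi\hat\phi(\xi)^2=\E\phi^2\leq2^{k-1}$. Since $f_i$ is the average of $\phi$ over the subspace $(A_i^\perp)^{k-1}$, we have
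\[
f_i-g(a_i)=\sum_{\xi\in A_i^{k-1}\setminus\{0\}}\hat\phi(\xi).
\]
By the Cauchy--Schwarz inequality and \eqref{eq-sub},
\[
\E(f_i-g(a_i))^2\leq2^{(d-1)(k-1)}\cdot2^{d-\ell}\cdot2^{k-1}=2^{kd-\ell}\leq2^{-4d}.
\]
The cliques $\omega_i$ are independent given $a_1,\ldots,a_d$, and all $f_i$ and $g(a_i)$ lie in $[0,1]$. Together with \eqref{eq-g}, this gives
\[
\Pr(\Omega(W)\subseteq\sigma)=\E\prod_if_i\leq2\cdot2^{-d}+d\,2^{-2d}\leq3\cdot2^{-d}\leq4^{-d/4}.
\]
This proves (ii).
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm-main}]
Since $h_r(n,m)\leq n$, we may assume that $C$ exceeds a large constant. We use Proposition \ref{prop-build} with $\eta=1/2$.

\medskip
\noindent{\bf Case 1.} $r=2$. Take the grid with
\[
D=\lfloor\min\{C/4,\,2\log_2n\}\rfloor,\qquad M=\lceil Dn^2/m\rceil.
\]
Then $\rho=D/M\leq m/n^2$ and $2D\leq M\leq n^{2/3}$. Moreover, $t=DM\leq2D^2n^2/m\leq m/(8n)$. Hence $t_2(n)-e(G)\leq m/16+2n+3m/8\leq m$, and
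\[
h_2(n,m)=O(n2^{-D/2}+M+\log n)=O\left(n2^{-C/8}+\frac{n^2\log n}{m}\right).
\]

\medskip
\noindent{\bf Case 2.} $r\geq3$ and $m\geq n^{7/4}$. Let the two largest classes of $T_r(n)$ have $n'$ vertices in total. For small $\delta$, Case 1 provides a maximal triangle-free graph $G'$ of order $n'$ with at least $t_2(n')-m$ edges and no $K_2(j)$, for some $j=O(n^2\log n/m)$. Replace the subgraph on these two classes by $G'$. The result is a maximal $K_{r+1}$-free graph with at least $t_r(n)-m$ edges. Each of the other $r-2$ classes meets at most one class of a copy of $K_r(j)$, so such a copy would have two classes inside $G'$. Hence there is none.

\medskip
\noindent{\bf Case 3.} $r\geq3$ and $m<n^{7/4}$. Put $k=r-1$, $K=80r^2$ and
\[
d=\left\lfloor\min\left\{\gamma C^{r/2},\,\frac{\log_2n}{8r^2}\right\}\right\rfloor,
\]
where $\gamma=\gamma(r)>0$ is small. We may assume that $d\geq4$. Let $\ell$ be the least integer with $2^{k(\ell-1)}\geq2Kd^2n^2/m$. Then $\ell\geq\log_2n/(4k)\geq(k+4)d$.

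Take $K$ copies of the scheme in Proposition \ref{prop-scheme}. Since $2^{k(\ell-1)}\leq L_0\leq2^{k\ell}$, their union is an $(m/n^2,D)$-scheme with
\[
D=20r^2d,\qquad L=O(d^2n^2/m),\qquad t=O\big((d^2n^2/m)^{1/k}\big),
\]
where the implicit constants do not depend on $\gamma$. Now
\[
d^2n^2/m\leq\gamma^2C^rn^2/m=\gamma^2(m/n)^k,
\]
so $t\leq m/(4n)$ when $\gamma$ is small. Therefore $t_r(n)-e(G)\leq m/4+r^2n+3m/8\leq m$.

As $k\geq2$ and $d=O(\log n)$, both $t$ and $L/D$ are $O(n^2\log n/m)$. Finally, either $D=\Omega(C^{r/2})$ or $D\geq2\log_2n$, according to which term attains the minimum defining $d$. Thus
\[
h_r(n,m)<r(s+t+r^2)=O\left(ne^{-\Omega(C^{r/2})}+\frac{n^2\log n}{m}\right).
\]
The three cases together prove the theorem.
\end{proof}

\noindent{\bf Remark.} For $r\geq3$ we have determined the exponent of the first term in Theorem \ref{thm-main} only up to a factor depending on $r$. It would be interesting to find the analogue of the constant $\sqrt2$ in Theorem \ref{thm-sharp} for larger cliques.

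\end{document}
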